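\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lit}[1]{\par\noindent #1\par\medskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Quantum Quadrature for Diffusion Processes]{Quantum Quadrature and
Strong Approximation for Diffusion Processes}
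\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the computation of $\E f(X_1)$ with error $\eps$, where $X$
solves an $m$-dimensional stochastic differential equation. The coefficients
and $f$ are only assumed to be Lipschitz continuous. For
$m \geq 2\log_2 \eps^{-1}$ we show that the quantum query complexity is
$\min(\sqrt m\,\eps^{-1},\eps^{-2})$, up to logarithmic factors. The upper
bound holds in every dimension, and with quantum random access memory a gate
count of order $\eps^{-1}$ times a polynomial in $m$ and $\ln\eps^{-1}$ is
achieved. Thus a quadratic speedup of multilevel Monte Carlo needs neither
smoothness nor commutative noise. The main step is a quantum algorithm for
pathwise approximation that has order one, and we prove that this order is
optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $W$ be an $m$-dimensional Brownian motion, and let $X$ be the solution of
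\begin{equation}\label{sde}
dX_t = a(X_t)\,dt + b(X_t)\,dW_t, \qquad X_0 = 0, \qquad t \in [0,1].
\end{equation}
We use $|\cdot|$ for the Euclidean norm of vectors and the Frobenius norm of
matrices. Let $F_m$ consist of all triples of mappings $a:\R^m\to\R^m$,
$b:\R^m\to\R^{m\times m}$, and $f:\R^m\to\R$ whose Lipschitz constants and
whose norms at the origin do not exceed one. The task is to approximate
\[
S(a,b,f) = \E f(X_1)
\]
for $(a,b,f)\in F_m$ by a quantum algorithm that has oracle access to $a$,
$b$, and $f$.

On a classical computer the multilevel Euler algorithm of Giles (2008) achieves
error $\eps$ with $\eps^{-2}$ evaluations, up to logarithms, uniformly in $m$.
For many integration problems quantum algorithms reduce the exponent from two
to one, see Novak (2001), Heinrich (2002), and Montanaro (2015), as well as
Traub, Wo\'zniakowski (2002) and Kwas (2005) for path integrals. For
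diffusions, however, a single Euler path of accuracy $\eps$ already takes
$\eps^{-2}$ steps.

An \emph{et al.} (2021) introduce a quantum multilevel algorithm, which has
exponent one if a scheme of strong order one is available. With the Euler
scheme its exponent is $2$ on $F_m$, and $3/2$ under assumptions that ensure
weak order one. The Milstein scheme has strong order one, but it needs smooth
coefficients and, unless the noise is commutative, L\'evy areas.
Herman \emph{et al.} (2026) raise the question of a quadratic speedup for
coupled systems. They obtain it for particular models and for systems whose
components are coupled in pairs, and they give heuristic reasons why the
Milstein scheme should be indispensable and why time stepping should admit no
quantum speedup. See Neuman (2026) for a further particular model. To our
knowledge no exponent less than two has been established for the class $F_m$
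with a polynomial dependence on $m$.

By $\comp(\eps,m)$ we denote the least number of quantum queries that suffices
to compute $S$ on $F_m$ with error at most $\eps$ and probability at least
$2/3$. Throughout $0<\eps\leq 1/2$. The letter $c$ stands for positive absolute
constants, whose values may change, and $A \preceq B$ means $A \leq c\cdot B$.
In particular no constant depends on $m$.

Our main result determines the complexity up to logarithms. We have
\[
\comp(\eps,m) \preceq \min(\sqrt m\,\eps^{-1},\eps^{-2})\cdot(\ln\eps^{-1})^c
\]
for every $m$, see Theorem \ref{t3}, and
\[
\comp(\eps,m) \succeq \min(\sqrt m\,\eps^{-1},\eps^{-2})\cdot(\ln\eps^{-1})^{-1}
\]
for small $\eps$ and $m \geq 2\log_2\eps^{-1}$, see Theorem \ref{t5}. If all
gates are counted and quantum random access memory is available, then cost of
order $\eps^{-1}\cdot(m\ln\eps^{-1})^c$ suffices, see Theorem \ref{t4}.

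Hence the quadratic speedup holds for all equations with Lipschitz
coefficients. Its price is the factor $\sqrt m$, which cannot be avoided,
although only one real number is to be computed. For $m\geq\eps^{-2}$ the
classical multilevel Euler algorithm is almost optimal even among quantum
algorithms.

The upper bounds rest on a speedup of the time stepping itself. With
$\sqrt m\cdot n$ queries to $a$, $b$, and $W$, up to logarithms, the solution
can be approximated pathwise with error of order $n^{-1}$, which is the
accuracy of $n^2$ Euler steps, see Theorem \ref{t1}. The order one is optimal,
see Theorem \ref{t2}. The construction writes a fine It\^o sum as a coarse
It\^o sum plus a Lebesgue integral, whose integrand is of logarithmic size and
can be evaluated locally. A Picard iteration then reduces \eqref{sde} to
logarithmically many problems of indefinite integration.

The paper is organized as follows. Section \ref{s2} contains the model of
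computation and two known tools. Strong approximation is analyzed in Section
\ref{s3}. The upper and lower bounds for quadrature are derived in Sections
\ref{s4} and \ref{s5}, respectively.

\section{Quantum Queries and Mean Estimation}\label{s2}

\subsection{Basic Definitions}

We use the customary query model for numerical problems, cf.\ Heinrich (2002).
For a word length $p\in\N$ put $\D_p = 2^{-p}\Z\cap[-2^p,2^p]$, and let $[v]$
denote componentwise rounding of $v$ to $\D_p$. Elements of $\D_p$ are
identified with their binary codes. A query to a mapping $g$ is the unitary
operator
\[
|x\rangle|y\rangle \mapsto |x\rangle|y\oplus[g(x)]\rangle,
\]
where $x$ has coordinates in $\D_p$. Thus one query provides a whole vector or
matrix.

An algorithm with $T$ queries chooses $p$ and works on finitely many qubits,
which are initially zero. It applies $T$ queries, possibly controlled, and in
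between arbitrary unitary operators that do not depend on the input. Its output
is a function of a final measurement. Intermediate measurements and classical
control are admissible, since measurements may be deferred.

For quadrature the queries refer to $a$, $b$, and $f$. For strong approximation
they refer to $a$, $b$, and the path $t\mapsto W_t$, and expectations are taken
with respect to both $W$ and the measurements.

To define the \emph{cost} of an algorithm we require that it is a circuit of
queries, one- and two-qubit gates, and random access gates, and we count all of
these. A random access gate swaps a work qubit with the memory qubit whose
address is held in a quantum register, see Ambainis (2007).

\subsection{Mean Estimation and the Polynomial Method}

Part (i) of the following result is due to Montanaro (2015, Thm.\ 5), who
builds on Heinrich (2002), and part (ii) is due to Cornelissen, Hamoudi, Jerbi
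(2022). The confidence is raised in the usual way by taking medians.

\begin{prop}\label{p1}
Let $s>0$, $q\geq1$, and $0<\gamma\leq1/3$. Suppose that
\begin{itemize}
\item[(i)] $d=1$ and $V$ is the output of a quantum algorithm $\cA$, or
\item[(ii)] $V$ is an $\R^d$-valued function on a finite set with the uniform
distribution, and $\cA$ is a unitary operator with
$\cA|t\rangle|0\rangle=|t\rangle|V(t)\rangle$.
\end{itemize}
There is a quantum algorithm with at most $c\sqrt d\,q\,(\ln(dq/\gamma))^c$
calls of $\cA$ and $\cA^{-1}$ whose output $\widehat\mu$ satisfies
\[
\P(|\widehat\mu-\E V|>s/q)\leq\gamma
\]
whenever $\E|V|^2\leq s^2$.
\end{prop}

The algorithm in (i) is composed of runs of amplitude estimation, see Brassard
\emph{et al.} (2002). Per call of $\cA$ it needs one controlled reflection about
the initial state of $\cA$ and a number of further gates that is polynomial in
$\ln(q/\gamma)$ and in the bit length of $V/s$.

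Our lower bounds use the polynomial method of Beals \emph{et al.} (2001).

\begin{prop}\label{p2}
Consider inputs indexed by $z\in\{\pm1\}^K$ such that every single value of
every oracle depends on at most one coordinate of $z$. For an algorithm with
$T$ queries the probability of any set of outputs is a multilinear polynomial
in $z$ of degree at most $2T$.
\end{prop}

Indeed, the matrix entries of a query are affine in $z$, so that the final
amplitudes have degree at most $T$.

\section{Strong Approximation}\label{s3}

Let $n=2^L$ with $L\in\N$, and put $t_k=k/n$ and $\ell=\lceil\log_2(mn)\rceil$.

\begin{theorem}\label{t1}
For every word length $p\geq c\,\ell$ there is a quantum algorithm with at most
$c\sqrt m\,n\,\ell^c$ queries whose output
$Y_0,\dots,Y_n\in(\D_p\cap[-n,n])^m$ satisfies
\[
\Bigl(\E\max_{k=0,\dots,n}|Y_k-X_{t_k}|^2\Bigr)^{1/2}\preceq n^{-1}
\]
for all $a$ and $b$ as in the definition of $F_m$. It queries $W$ only at
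multiples of $n^{-2}$.
\end{theorem}

Consider the particular case $m=2$, $a=0$, and
$b(x)=\operatorname{diag}(1,x_1)$, where the second component of $X_1$ is
$\int_0^1W^1_t\,dW^2_t$. Clark, Cameron (1980) show that $T$ equidistant values
of $W$ leave an error of order $T^{-1/2}$, and Dickinson (2007) extends this
bound to linear functionals of $W$. The quantum counterpart reads as follows.

\begin{theorem}\label{t2}
The output $\widehat X$ of every quantum algorithm with $T\geq1$ queries to $W$
satisfies
\[
\Bigl(\E\Bigl|\widehat X-\int_0^1W^1_t\,dW^2_t\Bigr|^2\Bigr)^{1/2}\succeq T^{-1}.
\]
\end{theorem}

The proofs are given in Sections \ref{ss1} and \ref{ss2}.

\begin{rem}
For ordinary differential equations Kacewicz (2004) obtains a speedup by
applying quantum integration to the residual of a classical scheme. Picard
iteration is a known means to parallelize the simulation of diffusions, see,
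e.g., Shen, Lee (2019). The additional difficulty for \eqref{sde} is that the
absolute values of the terms of an It\^o sum with $n^2$ steps add up to order
$n$. Direct quantum summation with error $n^{-1}$ would therefore need $n^2$
queries. Lemmas \ref{l1} and \ref{l3} remove this loss by telescoping over
dyadic refinements, as in L\'evy's construction of the stochastic area.
\end{rem}

\subsection{Preliminaries}

Put $Z_t=(t,W_t)$ and $\sigma=(a,b)$, so that $dX_t=\sigma(X_t)\,dZ_t$ and
\[
|\sigma(x)-\sigma(y)|\leq\sqrt2\,|x-y|,\qquad|\sigma(x)|\leq\sqrt2\,(1+|x|).
\]
Let $(\cF_t)$ be any filtration with respect to which $W$ is a Brownian motion.
For progressively measurable matrix-valued $H$ and $0\leq u\leq w\leq1$, Doob's
inequality and the It\^o isometry give
\begin{equation}\label{doob}
\E\sup_{u\leq v\leq w}\Bigl|\int_u^vH_t\,dZ_t\Bigr|^2\leq5\int_u^w\E|H_t|^2\,dt.
\end{equation}
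We also use the standard estimates
\begin{equation}\label{mom}
\E\sup_{t\leq1}|X_t|^4\preceq1,\qquad\E|X_t-X_s|^2\preceq|t-s|.
\end{equation}
They hold uniformly in $m$, since the Burkholder inequality holds in Hilbert
spaces.

A \emph{table} is a sequence $y=(y_0,\dots,y_n)$ in $\R^m$. A random table $Y$
is called adapted if every $Y_k$ is $\cF_{t_k}$-measurable. We extend a table by
\[
\overline y(t)=y_k+\sigma(y_k)(Z_t-Z_{t_k}),\qquad t\in[t_k,t_{k+1}[,
\]
and with $\underline t=\lfloor n^2t\rfloor/n^2$ we define the fine and the
coarse It\^o sums
\[
\Phi_k(y)=\int_0^{t_k}\sigma(\overline y(\underline t))\,dZ_t,\qquad
\Psi_k(y)=\sum_{i<k}\sigma(y_i)(Z_{t_{i+1}}-Z_{t_i}).
\]
Let $\cJ$ be the set of dyadic intervals $J\subset[0,1[$ of length
$n^{-2}<|J|\leq n^{-1}$. It has less than $n^2$ elements, and every
$t\in[0,1[$ belongs to $L$ of them. For $J=[u,w[\,\in\cJ$ with midpoint $v$ put
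\[
D_J(y)=\bigl(\sigma(\overline y(v))-\sigma(\overline y(u))\bigr)(Z_w-Z_v),
\]
and define
\[
R_y=\sum_{J\in\cJ}\frac{D_J(y)}{|J|}\cdot1_J.
\]

\begin{lemma}\label{l1}
For every table $y$ and every $k$
\[
\Phi_k(y)=\Psi_k(y)+\int_0^{t_k}R_y(t)\,dt.
\]
\end{lemma}

\begin{proof}
If the interval $J$ is bisected in a left-point sum for
$\int\sigma(\overline y)\,dZ$, then the sum increases by $D_J(y)$. We pass from
$\Psi_k(y)$ to $\Phi_k(y)$ by bisecting all $J\in\cJ$ with
$J\subset[0,t_k[$, in the order of decreasing length.
\end{proof}

\begin{lemma}\label{l2}
For every bounded adapted table $Y$ and every $k$
\[
\E\max_{j\leq k}|\Phi_j(Y)-X_{t_j}|^2\preceq
n^{-2}+n^{-1}\sum_{i<k}\E|Y_i-X_{t_i}|^2.
\]
\end{lemma}

\begin{proof}
For $t\in[t_i,t_{i+1}[$ we have
\[
\overline Y(\underline t)-X_t=Y_i-X_{t_i}+
\int_{t_i}^{\underline t}(\sigma(Y_i)-\sigma(X_s))\,dZ_s+X_{\underline t}-X_t.
\]
By \eqref{doob} and \eqref{mom} the second moment of the integral is at most
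$c\,n^{-1}(\E|Y_i-X_{t_i}|^2+n^{-1})$, and $t-\underline t\leq n^{-2}$. Hence
\[
\E|\overline Y(\underline t)-X_t|^2\preceq\E|Y_i-X_{t_i}|^2+n^{-2}.
\]
Now apply \eqref{doob} with $H_t=\sigma(\overline Y(\underline t))-\sigma(X_t)$.
\end{proof}

\begin{lemma}\label{l3}
Let $Y$ be an adapted table. With probability at least $1-2(mn)^{-6}$ we have
\[
|R_Y(t)|\leq36\,\ell^2\,(1+|Y_k|)
\]
for all $k<n$ and $t\in[t_k,t_{k+1}[$.
\end{lemma}

\begin{proof}
If the matrix $A$ is $\cF_u$-measurable and $u<v\leq1$, then Gaussian
concentration, applied conditionally on $\cF_u$, yields
\[
\P\bigl(|A(Z_v-Z_u)|>(2+x)\,|A|\sqrt{v-u}\,\bigr)\leq e^{-x^2/2}
\]
for $x\geq0$. Take $x=4\sqrt\ell$, so that $2+x\leq6\sqrt\ell$ and
$e^{-x^2/2}\leq(mn)^{-8}$. For each $J=[u,w[\,\subset[t_k,t_{k+1}[$ in $\cJ$ we
use this bound on $[u,v]$ with $A=\sigma(Y_k)$ and on $[v,w]$ with
$A=\sigma(\overline Y(v))-\sigma(\overline Y(u))$. Outside of these at most
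$2n^2$ exceptional events
\begin{align*}
|D_J(Y)|&\leq6\sqrt{\ell|J|/2}\cdot\sqrt2\,|\sigma(Y_k)(Z_v-Z_u)|\\
&\leq18\sqrt2\,\ell\,|J|\,|\sigma(Y_k)|\leq36\,\ell\,|J|\,(1+|Y_k|).
\end{align*}
Since $L\leq\ell$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}\label{ss1}

By \eqref{mom} the zero table will do as long as $n$ is below any fixed
constant. We may therefore assume that $n$ is large.

\emph{Rounding.} All tables will have entries in $(\D_p\cap[-n,n])^m$. Let
$\widetilde\Psi_k(y)$ and $\widetilde R_y(t)$ be defined like $\Psi_k(y)$ and
$R_y(t)$, except that the values of $W$ and the arguments and values of
$\sigma$ are rounded. Suppose that
\begin{equation}\label{wb}
\max_{j\leq m}\,\sup_{t\leq1}|W^j_t|\leq mn,
\end{equation}
which fails with probability at most $4m\exp(-(mn)^2/2)\preceq(mn)^{-6}$. Then
all quantities involved are bounded by $(mn)^c$. The mapping $\sigma$ is
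Lipschitz continuous and is nested at most twice, so that the total effect of
rounding is at most $(mn)^c\,2^{-p}$. For $p\geq c\,\ell$ we thus have
\begin{equation}\label{round}
|\widetilde\Psi_k(y)-\Psi_k(y)|\leq n^{-1},\qquad
|\widetilde R_y(t)-R_y(t)|\leq n^{-1},\qquad \sqrt m\,2^{-p}\leq n^{-1}.
\end{equation}
Given $y$, all sums $\widetilde\Psi_k(y)$ together take $c\,n$ queries. The
operator $|t\rangle|0\rangle\mapsto|t\rangle|\widetilde R_y(t)\rangle$ for
$t\in n^{-2}\Z\cap[0,1[$ takes $c\,L$ queries, including those that erase the
intermediate results.

\emph{The algorithm.} One iteration transforms a table $y$ into a table $y'$ in
the following way. For each of the $2n-1$ dyadic intervals $I\subset[0,1[$ with
$|I|\geq n^{-1}$ let $s_I$ be the least power of two with
\[
s_I\geq37\,\ell^2\,\bigl(1+\max_{t_k\in I}|y_k|\bigr),
\]
and put
\[
q_I=\ell^3\,n\,|I|,\qquad\gamma=(mn)^{-7}.
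\]
Apply Proposition \ref{p1}(ii) with these parameters to $\widetilde R_y$ on
$I\cap n^{-2}\Z$. Since $\widetilde R_y$ is a step function on this grid, the
result $\widehat\mu_I$ is an estimate of $|I|^{-1}\int_I\widetilde R_y(t)\,dt$.
The binary expansion of $k$ gives a partition $\cP_k$ of $[0,t_k[$ into at most
$L$ of the intervals $I$. With $\pi$ denoting the projection onto $[-n,n]^m$ we
set
\[
y'_k=\Bigl[\pi\Bigl(\widetilde\Psi_k(y)+
\sum_{I\in\cP_k}|I|\cdot\widehat\mu_I\Bigr)\Bigr].
\]
The algorithm starts with $Y^{(0)}=0$, computes $Y^{(r+1)}=(Y^{(r)})'$, and
returns $Y^{(L)}$. As $\sum_I|I|=L+1$, it uses at most $c\sqrt m\,n\,\ell^c$
queries.

\emph{Adaptedness.} Given $W$ and the previous iterations, the estimates
$\widehat\mu_I$ are independent, and the distribution of $\widehat\mu_I$ is
determined by $s_I$ and the restriction of $\widetilde R_y$ to $I$. These data
take only finitely many values. Without changing any joint distribution we may
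therefore represent $\widehat\mu_I$ as a measurable function of these data and
of a uniformly distributed variable, where the latter variables, one for each
iteration and each $I$, are independent of each other and of $W$. We include
all of them in $\cF_0$. For $I\subset[0,t_k[$ the data only involve
$y_0,\dots,y_{k-1}$ and the path of $W$ up to time $t_k$. By induction every
table $Y^{(r)}$ is adapted.

\emph{The error.} Put
\[
e_r(k)=\E\max_{j\leq k}|Y^{(r)}_j-X_{t_j}|^2.
\]
Fix $r$ and write $Y=Y^{(r)}$. Let $G$ be the event that \eqref{wb} and the
bound from Lemma \ref{l3} hold and that every $\widehat\mu_I$ in this iteration
has error at most $s_I/q_I$. By \eqref{round} the first two conditions imply
$|\widetilde R_Y|\leq s_I$ on $I$. Proposition \ref{p1} therefore gives
$\P(G^c)\preceq(mn)^{-6}$. Moreover,
\[
\sum_{I\in\cP_j}|I|\cdot s_I/q_I\leq74\,n^{-1}\bigl(1+\max_i|Y_i|\bigr).
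\]
The projection $\pi$ has Lipschitz constant one, and $|\pi(x)-x|\leq|x|^2/n$.
Using Lemma \ref{l1} and \eqref{round} we obtain
\[
|Y'_j-X_{t_j}|\leq|\Phi_j(Y)-X_{t_j}|+
c\,n^{-1}\bigl(1+\max_i|Y_i|+|X_{t_j}|^2\bigr)
\]
on $G$, while $|Y'_j-X_{t_j}|\leq2n\sqrt m+|X_{t_j}|^2/n$ holds everywhere.
Since $\E\max_i|Y_i|^2\preceq1+e_r(n)$, Lemma \ref{l2} and \eqref{mom} show
that
\[
e_{r+1}(k)\leq c_1\cdot\Bigl(n^{-1}\sum_{i<k}e_r(i)+n^{-2}\,(1+e_r(n))\Bigr)
\]
with an absolute constant $c_1$. Put $\theta=8c_1$ and
$E_r=\max_k\exp(-\theta t_k)\,e_r(k)$. From
$n^{-1}\sum_{i<k}\exp(\theta t_i)\leq\exp(\theta t_k)/\theta$ we get
\[
E_{r+1}\leq\bigl(1/8+c_1\exp(\theta)\,n^{-2}\bigr)\,E_r+c_1n^{-2}
\leq E_r/4+c_1n^{-2}
\]
for large $n$. Finally $E_0\preceq1$ and $4^{-L}=n^{-2}$, whence
$e_L(n)\leq\exp(\theta)\,E_L\preceq n^{-2}$. \qed

\subsection{Proof of Theorem \ref{t2}}\label{ss2}

We use an average case variant of the lower bound for approximate counting of
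Nayak, Wu (1999).

For $K\in\N$ write $W^2=\overline W^2+\sum_{i=1}^K\beta_i$, where
$\overline W^2$ interpolates $W^2$ linearly between the points $i/K$ and
$\beta_i$ is a Brownian bridge supported on $[(i-1)/K,i/K]$. For every
$z\in\{\pm1\}^K$ the process
\[
W^z=\Bigl(W^1,\ \overline W^2+\sum_{i=1}^Kz_i\beta_i\Bigr)
\]
is a Brownian motion. Integration by parts shows that its iterated integral
equals $A_0+\Sigma(z)$, where $\Sigma(z)=\sum_{i=1}^Kz_iA_i$ and
\[
A_0=W^1_1W^2_1-\int_0^1\overline W^2_t\,dW^1_t,\qquad
A_i=-\int_0^1\beta_i(t)\,dW^1_t.
\]
The variables $A_1,\dots,A_K$ are independent and distributed as $A_*/K$, where
$A_*$ does not depend on $K$ and $\E A_*^2=1/6$. Put
\[
\kappa=\E|A_*|/2,\qquad\delta=1/(8T),\qquad K=\lceil32/(\kappa\delta)^2\rceil.
\]
By the inequalities of Chebyshev and Markov,
\begin{equation}\label{good}
\sum_{i=1}^K|A_i|\geq\kappa,\qquad\sum_{i=1}^KA_i^2\leq1/K
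\end{equation}
holds with probability at least $1/2$. Fix a path $W$ with \eqref{good} and
with non-zero $A_1,\dots,A_K$, and run the algorithm on $W^z$. For
$|\vartheta|\leq1$ let $\P_\vartheta$ be the joint distribution of $z$ and
$\widehat X$, if the $z_i$ are independent with mean $\vartheta\cdot\sgn A_i$.
It suffices to prove $\P_0(B)\succeq1$ for
\[
B=\{|\widehat X-A_0-\Sigma(z)|\geq\kappa\delta/2\}.
\]

Each value $W^z_t$ involves at most one $z_i$. By Proposition \ref{p2} the
function $g(\vartheta)=\P_\vartheta(\widehat X>A_0)$ is a polynomial of degree
at most $2T$, and it maps $[-1,1]$ into $[0,1]$. Bernstein's inequality gives
$|g'|\leq2T$ on $[-1/2,1/2]$, so that $g(\delta)-g(-\delta)\leq1/2$. Therefore
\[
\P_\delta(\widehat X\leq A_0)\geq1/4\qquad\text{or}\qquad
\P_{-\delta}(\widehat X>A_0)\geq1/4.
\]
On the other hand, \eqref{good} and Chebyshev's inequality imply
\[
\P_{\pm\delta}(\pm\Sigma(z)<\kappa\delta/2)\leq4/(K\kappa^2\delta^2)\leq1/8.
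\]
Thus $\P_\vartheta(B)\geq1/8$ for $\vartheta=\delta$ or $\vartheta=-\delta$.
The density of $\P_\vartheta$ with respect to $\P_0$ has second moment
$(1+\delta^2)^K\preceq1$, and the Cauchy--Schwarz inequality yields
$\P_0(B)\succeq1$. \qed

\section{Upper Bounds for Quadrature}\label{s4}

We insert the algorithm from Theorem \ref{t1} into the quantum multilevel
method of An \emph{et al.} (2021).

\begin{theorem}\label{t3}
For every $m\in\N$
\[
\comp(\eps,m)\preceq\min(\sqrt m\,\eps^{-1},\eps^{-2})\cdot(\ln\eps^{-1})^c.
\]
\end{theorem}

\begin{proof}
By \eqref{doob}, \eqref{mom}, and Gronwall's lemma the Euler scheme has strong
order $1/2$ uniformly in $m$. The classical algorithm of Giles (2008), with a
sufficiently large word length, therefore gives
$\comp(\eps,m)\preceq\eps^{-2}(\ln\eps^{-1})^2$. So assume $m\leq\eps^{-2}$.

Let $M=\lceil\log_2(c/\eps)\rceil$, and choose one word length $p$ of order
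$\ln(m/\eps)$ that is admissible in Theorem \ref{t1} for all $n\leq2^M$. Put
$V_0=0$. For $\nu=1,\dots,M$ put $V_\nu=[f(Y_n)]$, where $Y$ is the output for
$n=2^\nu$ and all levels refer to the same Brownian motion. Then
$\E|V_\nu-f(X_1)|^2\preceq4^{-\nu}$. With suitable constants we get
\[
|\E V_M-S(a,b,f)|\leq\eps/3,\qquad\E|V_\nu-V_{\nu-1}|^2\leq s_\nu^2,
\]
where $s_\nu=c\,2^{-\nu}$.

The difference $V_\nu-V_{\nu-1}$ is distributed as the output of the following
algorithm $\cA_\nu$. It prepares a register in the state
$\sum_w\sqrt{P(w)}\,|w\rangle$, where $P$ is the distribution of the array
$([W_{i/n^2}])_{i\leq n^2}$ for $n=2^\nu$. Then it runs the algorithms for both
levels with deferred measurements, and it answers their queries to $W$ by
reading this register. Apply Proposition \ref{p1}(i) to $\cA_\nu$ with $s_\nu$,
$q_\nu=\lceil3Ms_\nu/\eps\rceil$, and $\gamma=1/(3M)$. With probability at
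least $2/3$ the sum of the $M$ estimates differs from $S(a,b,f)$ by at most
$2\eps/3$. Since $q_\nu2^\nu\preceq M/\eps$, the total number of queries is at
most $c\sqrt m\,\eps^{-1}(\ln(m/\eps))^c$.
\end{proof}

As it stands, $\cA_\nu$ prepares $n^2$ values of $W$, although it makes only
about $n$ queries. This overhead can be avoided.

\begin{theorem}\label{t4}
For every $m\in\N$ there is a quantum algorithm with cost at most
\[
c\,\eps^{-1}\cdot(m\ln\eps^{-1})^c
\]
that computes $S$ on $F_m$ with error at most $\eps$ and probability at least
$2/3$.
\end{theorem}

\begin{proof}
Call a quantity moderate if it is at most $c\,(m\ln\eps^{-1})^c$. We use the
quantum algorithm from the previous proof, whose error bound holds for every
$m$. By the comment after Proposition \ref{p1} it suffices to implement
$\cA_\nu$ and the reflection about its initial state at a cost of $n=2^\nu$
times a moderate factor.

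\emph{The iteration.} In Section \ref{ss1} we estimate the $m$ components of
the mean of $\widetilde R_y/s_I$ separately, using Proposition \ref{p1}(i) with
the parameters $1$, $\sqrt m\,q_I$, and $\gamma/m$. This affects neither the
error bound nor the adaptedness. The table is kept in memory. One evaluation of
$\widetilde R_y(t)$ reads one entry of the table and $c\,L$ values of $W$, and
it performs a moderate number of queries and bit operations. The table and the
values of $W$ only act as controls, so that the reflections in these inner
estimations concern a moderate number of work qubits. The sums
$\widetilde\Psi_k(y)$, the numbers $s_I$, and the new table require $n$ times a
moderate number of gates. Hence $\cA_\nu$ has the required cost, provided that
the values of $W$ need no preparation and can be read at moderate cost. Apart
from those that represent $W$, its number of qubits obeys the same bound.

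\emph{Brownian values from random bits.} In the L\'evy--Ciesielski expansion
each component of $W_{i/n^2}$ is a linear combination, with explicit
coefficients in $[0,1]$, of at most $2\nu+1$ out of $mn^2$ independent standard
normal variables. Write these as normal quantiles of uniformly distributed
variables. Let $\zeta=c\,\eps^4/m$ with a small constant, and let
$\rho=2^{-p}\zeta/(mn^2)$. With probability at least $1-2\zeta$ all the uniform
variables have distance at least $\zeta/(mn^2)$ from $0$ and $1$. In this range
the quantile function has a Lipschitz constant of order at most $mn^2/\zeta$,
and it can be evaluated in polynomial time by bisection. Therefore a moderate
number of leading bits of each uniform variable suffices to compute any
component of any $W_{i/n^2}$ with error at most $\rho$, at moderate cost.

For $i\geq1$ such a component has a unimodal density that is bounded by
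$n\leq2^p$. It lies within distance $\rho$ of a discontinuity of $[\,\cdot\,]$
with probability at most $c\,2^p\rho$. Hence the rounded computed array and the
rounded exact array coincide, except with probability $c\,\zeta$. Since
$|V_\nu|\preceq\sqrt m/\eps$, use of the computed array changes $s_\nu$ by at
most a constant factor and the sum of the $M$ means by at most $\eps/3$.

\emph{The random bits.} It remains to provide a register of polynomially many
qubits in uniform superposition. As in Zhandry (2019) we store it in the
Hadamard basis, where its initial state is zero, and we attach a counter for
the number of ones among the stored qubits. To read the $j$-th random bit, swap
the $j$-th memory qubit into a work qubit and subtract its value from the
counter. Then apply a Hadamard gate, a controlled NOT onto the target, and
another Hadamard gate. Finally add the value of the work qubit to the counter
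and swap it back. This has moderate cost, and the counter remains correct. For
the reflection about the initial state of $\cA_\nu$ it now suffices to test
whether the counter and the qubits outside of this register are zero.
\end{proof}

\begin{rem}
The upper bounds extend to any other bound on the Lipschitz constants, which
then enters the constants $c$. By adding components to $X$ one covers
coefficients with a Lipschitz dependence on time, and payoffs that also depend
on integrals $\int_0^1g(X_t)\,dt$ with Lipschitz continuous $g$.

Arbitrary Lipschitz functionals of the path behave differently, if they are
only accessible on a $k$-dimensional subspace $\mathfrak X_0$ at cost $k$ per
query. Dereich, M\"uller-Gronbach, Ritter (2006, Props.\ 2 and 3) use the
functionals $\pm\dist(\cdot,\mathfrak X_0)$ to bound the error from below by an
average Kolmogorov width, which is of order $k^{-1/2}$ for non-degenerate
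smooth diffusions. Both functionals induce the same query, so that this
argument forces cost of order $\eps^{-2}$ for quantum algorithms as well.
\end{rem}

\section{Lower Bounds for Quadrature}\label{s5}

Put $\Lambda=\log_2\eps^{-1}$.

\begin{theorem}\label{t5}
There is an absolute constant $\eps_0>0$ such that
\[
\comp(\eps,m)\succeq\min(\sqrt m\,\eps^{-1},\eps^{-2})\cdot
\min\bigl(1,(m/\Lambda^3)^{1/2}\bigr)
\]
for $\eps\leq\eps_0$ and $m\geq2\Lambda$. The bound holds even if only the
queries to $b$ are counted.
\end{theorem}

See Section \ref{ss3} for the proof. The last factor is at least $1/\Lambda$,
and it equals one for $m\geq\Lambda^3$. Together with Theorem \ref{t3} we
obtain the result announced in the introduction.

\begin{cor}\label{c1}
For $\eps\leq\eps_0$ and $m\geq2\Lambda$
\[
\Lambda^{-1}\preceq
\frac{\comp(\eps,m)}{\min(\sqrt m\,\eps^{-1},\eps^{-2})}\preceq\Lambda^c.
\]
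\end{cor}

Cornelissen, Hamoudi, Jerbi (2022) find the same order for estimating a mean in
$\R^m$. Their lower bound concerns an $m$-dimensional output and does not apply
to the scalar quantity $S$.

\begin{rem}
Corollary \ref{c1} does not give the exact order of $\comp(\eps,m)$ for fixed
$m$. Furthermore, we do not know whether Theorem \ref{t4} is valid without
random access gates.
\end{rem}

\subsection{Preliminaries}

We construct a diffusion that selects a row of a hidden sign matrix at random,
reads most of its $N$ entries by means of a three-dimensional Brownian motion,
and records them in $N$ coordinates. The integrand is the distance of this
record to a code. Codes with the following properties are known from lower
bounds in quantum property testing, see Buhrman \emph{et al.} (2008) and
Montanaro, de Wolf (2016, Sec.\ 2.3). Vectors are multiplied componentwise.

\begin{lemma}\label{l4}
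For $N\geq8$ there exist a subgroup $\cC$ of $\{\pm1\}^N$ and a vector
$w\in\{\pm1\}^N$ such that
\begin{itemize}
\item[(i)] $\sum_{\xi\in\cC}\prod_{i\in B}\xi_i=0$ for every set $B$ with
$0<\#B\leq N/20$,
\item[(ii)] $w$ differs from every $\xi\in\cC$ in more than $N/20$ coordinates.
\end{itemize}
\end{lemma}

\begin{proof}
By the entropy bound there are at most $2^{0.29N}$ sets $B$ with $\#B\leq N/20$.
Let $\cC$ be generated by $\lceil N/2\rceil$ independent and uniformly
distributed elements. For $B\neq\emptyset$ the character $\prod_{i\in B}\xi_i$
is trivial on $\cC$ with probability at most $2^{-N/2}$, and otherwise its sum
over $\cC$ vanishes. Hence some realization satisfies (i). At most
$2^{\lceil N/2\rceil+0.29N}<2^N$ vectors $w$ violate (ii).
\end{proof}

Let $N=r^3$ with an integer $r\geq2$, and let $\eta=\eta_0N^{-1/2}$ with
$0<\eta_0\leq1$. We identify $\{1,\dots,N\}$ with $\{0,\dots,r-1\}^3$, and we
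define the periodic sets
\[
C_i=\eta\cdot\bigl(i+r\Z^3+\left]0,1\right[^3\bigr),\qquad
C'_i=\eta\cdot\bigl(i+r\Z^3+[1/4,3/4]^3\bigr).
\]
Suppose that $2V$ is a three-dimensional Brownian motion, and put
\[
\Theta_i=\int_{3/4}^11_{C'_i}(V_t)\,dt.
\]

\begin{lemma}\label{l5}
For every $i$
\[
\P\bigl(\Theta_i<1/(64N)\bigr)\preceq\eta_0^2.
\]
\end{lemma}

\begin{proof}
Consider $V$ on the torus with side length $r\eta\leq1$. Its generator has the
eigenvalues $-\lambda_j$, where $\lambda_j=\pi^2|j|^2/(2r^2\eta^2)$ for
$j\in\Z^3$. The density of $V_{3/4}$ with respect to the uniform distribution
is bounded by $\sum_j\exp(-3\lambda_j/4)\preceq1$. By the Markov property we
may thus assume that $V_{3/4}$ is uniformly distributed. Then
$\E\Theta_i=1/(32N)$. The Fourier coefficients $h_j$ of $1_{C'_i}$ satisfy
$|h_j|\leq1/N$ and $\sum_j|h_j|^2\leq1/N$. Consequently the variance of
$\Theta_i$ is at most
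\[
\sum_{j\neq0}\frac{|h_j|^2}{2\lambda_j}\preceq
r^2\eta^2\Bigl(N^{-2}\sum_{0<|j|\leq r}|j|^{-2}+r^{-2}N^{-1}\Bigr)
\preceq\frac{\eta^2}{N}=\frac{\eta_0^2}{N^2},
\]
and Chebyshev's inequality applies.
\end{proof}

\subsection{Proof of Theorem \ref{t5}}\label{ss3}

\emph{The equations.} Let $k\in\N$ and $N=r^3\geq8$ satisfy $4+k+2N\leq m$. We
use the coordinates
\[
x=(\tau,u,v,g,h)\in\R\times\R^k\times\R^3\times\R^N\times\R^N,
\]
and the remaining components of $X$ are kept at zero. For
$\alpha\in\{\pm1\}^k$ let $O_\alpha\subset\R^k$ be the open orthant with signs
$\alpha$, and put
\[
Q_{\alpha,i}=\left]1/2,\infty\right[\times O_\alpha\times C_i,\qquad
\varphi_{\alpha,i}(x)=\dist\bigl((\tau,u,v),Q_{\alpha,i}^c\bigr).
\]
Distance functions of this kind, on cells that are defined by the signs of
Gaussian variables, serve as integrands in Dereich, M\"uller-Gronbach, Ritter
(2006, Sec.\ 4.3). Here they enter the diffusion coefficient. On
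$Q_{\alpha,i}$ we have
\begin{equation}\label{phi}
\varphi_{\alpha,i}(x)=
\min\bigl(\tau-1/2,\ \min_{j\leq k}|u_j|,\ \dist(v,C_i^c)\bigr).
\end{equation}
The sets $Q_{\alpha,i}$ are open and pairwise disjoint. If $x$ and $x'$ belong
to two different ones, then the segment between them contains a point outside
of both, so that $\varphi_{\alpha,i}(x)+\varphi_{\alpha',i'}(x')\leq|x-x'|$.
Hence $\sum_{\alpha,i}\varphi_{\alpha,i}\,e_{\alpha,i}$ has Lipschitz constant
at most one for any choice of unit vectors $e_{\alpha,i}$.

For a matrix $z=(z_{\alpha,i})$ of $2^kN$ signs let $X=(\tau,U,V,G,H)$ solve
\begin{gather*}
d\tau_t=dt,\qquad dU_t=\frac{(1/2-\tau_t)_+}{2\sqrt k}\,dW'_t,\qquad
dV_t=\tfrac12\,dW''_t,\\
dG^i_t=\tfrac12\sum_\alpha\varphi_{\alpha,i}(X_t)\,dW'''_t,\qquad
dH^i_t=\tfrac12\sum_\alpha z_{\alpha,i}\,\varphi_{\alpha,i}(X_t)\,dW'''_t,
\end{gather*}
where $W'$, $W''$, and $W'''$ are disjoint blocks of $W$ of dimensions $k$, $3$,
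and $1$. Denote the coefficients by $a$ and $b_z$. With $\cC$ and $w$ from
Lemma \ref{l4} define
\[
f(x)=\tfrac12\min_{\xi\in\cC}|h-\xi g|.
\]
The drift is a constant unit vector, $b_z$ has Lipschitz constant at most
$\sqrt3/2$, and $|b_z(0)|^2=13/16$. Furthermore, $f$ has Lipschitz constant at
most one and $f(0)=0$. Thus $(a,b_z,f)\in F_m$. Neither $a$ nor $f$ depends on
$z$, and each value $b_z(x)$ depends on at most one entry of $z$.

\emph{The integrals.} The process $U$ is constant on $[1/2,1]$, and the
components of $U_{1/2}$ are independent and centered normal with variance
$1/(96k)$. Their sign vector $\alpha^*$ is uniformly distributed, and
$H_1=z_{\alpha^*}G_1$, where $z_\alpha$ denotes a row of $z$. By \eqref{phi} the
vector $G_1$ is determined by $\min_j|U^j_{1/2}|$, $V$, and $W'''$. It is
therefore independent of $\alpha^*$, and it does not depend on $z$.

We only consider matrices with rows
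\begin{equation}\label{rows}
z_\alpha=w^{\omega_\alpha}\xi_\alpha,\qquad
\omega_\alpha\in\{0,1\},\quad\xi_\alpha\in\cC.
\end{equation}
Since $\cC$ is a group, we then have
\begin{equation}\label{count}
S(a,b_z,f)=\Delta\cdot2^{-k}\sum_\alpha\omega_\alpha,\qquad
\Delta=\E\min_{\xi\in\cC}\Bigl(\sum_{i:\,\xi_i\neq w_i}(G^i_1)^2\Bigr)^{1/2}.
\end{equation}
We claim that
\begin{equation}\label{delta}
\Delta\geq c_0\cdot\min(k^{-3/2},N^{-1/2})
\end{equation}
with an absolute constant $c_0\in\left]0,1\right]$, if $\eta_0$ is chosen
properly. Put $\rho=k^{-3/2}/16$ and $\beta=\min(\rho,\eta/4)$. The event
$A=\{\min_j|U^j_{1/2}|\geq\rho\}$ satisfies
\[
\P(A^c)\leq2k\rho\,\sqrt{96k/(2\pi)}\leq1/2.
\]
Conditionally on $U$ and $V$ the variable $G^i_1$ is centered normal, and on $A$
its variance is at least $\beta^2\Theta_i/4$ by \eqref{phi}. As $A$ and $V$ are
independent, Lemma \ref{l5} gives
\[
\P\bigl(|G^i_1|<\kappa\beta N^{-1/2}\bigm|A\bigr)\leq c\,\eta_0^2+16\kappa
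\]
for $\kappa>0$. Fix absolute constants $\eta_0$ and $\kappa$ such that the
right-hand side is at most $1/80$. By Markov's inequality, with probability at
least $1/4$ we have $|G^i_1|\geq\kappa\beta N^{-1/2}$ for all but at most $N/40$
indices $i$. In this case the minimum in \eqref{count} is at least
$\kappa\beta/\sqrt{40}$, due to Lemma \ref{l4}(ii). This proves \eqref{delta}.

\emph{The number of queries.} Suppose that
\begin{equation}\label{sep}
\Delta\cdot2^{-k}>2\eps,
\end{equation}
and consider an algorithm with $T$ queries to $b$ that has error at most $\eps$
with probability at least $2/3$. By \eqref{count} its output determines a guess
for $\prod_\alpha(-1)^{\omega_\alpha}$ that is correct with probability at least
$2/3$. By Proposition \ref{p2} the mean of this guess is a multilinear
polynomial $P(z)$ of degree at most $2T$. Choose all $\omega_\alpha$ and
$\xi_\alpha$ in \eqref{rows} independently and uniformly. Then
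\[
\E\Bigl(P(z)\prod_\alpha(-1)^{\omega_\alpha}\Bigr)\geq1/3.
\]
Hence $P$ contains a monomial $\prod_\alpha\prod_{i\in B_\alpha}z_{\alpha,i}$
with
\[
\prod_\alpha\E\Bigl((-1)^{\omega_\alpha}\prod_{i\in B_\alpha}z_{\alpha,i}\Bigr)
\neq0.
\]
The factor with index $\alpha$ vanishes if $B_\alpha=\emptyset$, and by Lemma
\ref{l4}(i) it also vanishes if $0<\#B_\alpha\leq N/20$. We conclude that
\begin{equation}\label{deg}
2T>2^k\,N/20.
\end{equation}

\emph{The parameters.} Let $N$ be the largest cube with
$N\leq\min(m/8,(c_0/(8\eps))^2)$, and let $k$ be the largest integer with
\[
2^{k+2}\,\eps\leq c_0\cdot\min(\Lambda^{-3/2},N^{-1/2}).
\]
For small $\eps$ and $m\geq2\Lambda$ we have $N\geq8$, $1\leq k\leq\Lambda$,
and $4+k+2N\leq m$. Moreover, \eqref{delta} implies \eqref{sep}. Thus
\eqref{deg} yields
\[
T\succeq\sqrt N\,\eps^{-1}\cdot\min\bigl(1,(N/\Lambda^3)^{1/2}\bigr).
\]
Since $N\succeq\min(m,\eps^{-2})$ and $\eps^{-2}\succeq\Lambda^3$, the theorem
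follows. \qed

\section*{References}

{\small

\lit{Ambainis, A. (2007), Quantum walk algorithm for element distinctness,
SIAM J.\ Comput.\ {\bf 37}, 210--239.}

\lit{An, D., Linden, N., Liu, J.-P., Montanaro, A., Shao, C., Wang, J. (2021),
Quantum-accelerated multilevel Monte Carlo methods for stochastic differential
equations in mathematical finance, Quantum {\bf 5}, 481.}

\lit{Beals, R., Buhrman, H., Cleve, R., Mosca, M., de Wolf, R. (2001),
Quantum lower bounds by polynomials, J.\ ACM {\bf 48}, 778--797.}

\lit{Brassard, G., H{\o}yer, P., Mosca, M., Tapp, A. (2002), Quantum amplitude
amplification and estimation, Contemp.\ Math.\ {\bf 305}, 53--74.}

\lit{Buhrman, H., Fortnow, L., Newman, I., R\"ohrig, H. (2008), Quantum
property testing, SIAM J.\ Comput.\ {\bf 37}, 1387--1400.}

\lit{Clark, J. M. C., Cameron, R. J. (1980), The maximum rate of convergence of
discrete approximations for stochastic differential equations, in: Stochastic
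Differential Systems, Lect.\ Notes Control Inf.\ Sci.\ {\bf 25}, pp.\ 162--171,
Springer-Verlag, Berlin.}

\lit{Cornelissen, A., Hamoudi, Y., Jerbi, S. (2022), Near-optimal quantum
algorithms for multivariate mean estimation, in: Proc.\ 54th ACM Symp.\ Theory
of Computing, pp.\ 33--43.}

\lit{Dereich, S., M\"uller-Gronbach, T., Ritter, K. (2006),
Infinite-dimensional quadrature and quantization, Preprint, arXiv.}

\lit{Dickinson, A. S. (2007), Optimal approximation of the second iterated
integral of Brownian motion, Stoch.\ Anal.\ Appl.\ {\bf 25}, 1109--1128.}

\lit{Giles, M. B. (2008), Multilevel Monte Carlo path simulation,
Oper.\ Res.\ {\bf 56}, 607--617.}

\lit{Heinrich, S. (2002), Quantum summation with an application to integration,
J.\ Complexity {\bf 18}, 1--50.}

\lit{Herman, D., Sun, Y., Liu, J.-P., Pistoia, M., Che, C., Otter, R.,
Chakrabarti, S., Harrow, A. W. (2026), Quantum speedups for derivative pricing
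beyond Black--Scholes, Preprint, arXiv:2602.03725.}

\lit{Kacewicz, B. (2004), Randomized and quantum algorithms yield a speed-up
for initial-value problems, J.\ Complexity {\bf 20}, 821--834.}

\lit{Kwas, M. (2005), Quantum algorithms and complexity for certain continuous
and related discrete problems, Ph.D. Dissertation, Columbia University.}

\lit{Montanaro, A. (2015), Quantum speedup of Monte Carlo methods,
Proc.\ R.\ Soc.\ A {\bf 471}, 20150301.}

\lit{Montanaro, A., de Wolf, R. (2016), A survey of quantum property testing,
Theory of Computing, Graduate Surveys {\bf 7}, 1--81.}

\lit{Nayak, A., Wu, F. (1999), The quantum query complexity of approximating
the median and related statistics, in: Proc.\ 31st ACM Symp.\ Theory of
Computing, pp.\ 384--393.}

\lit{Neuman, E. (2026), Quantum estimation of Feynman--Kac functionals,
Preprint, arXiv:2612.20143.}

\lit{Novak, E. (2001), Quantum complexity of integration,
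J.\ Complexity {\bf 17}, 2--16.}

\lit{Shen, R., Lee, Y. T. (2019), The randomized midpoint method for
log-concave sampling, in: Advances in Neural Information Processing Systems
{\bf 32}.}

\lit{Traub, J. F., Wo\'zniakowski, H. (2002), Path integration on a quantum
computer, Quantum Inf.\ Process.\ {\bf 1}, 365--388.}

\lit{Zhandry, M. (2019), How to record quantum queries, and applications to
quantum indifferentiability, in: CRYPTO 2019, Lect.\ Notes Comput.\ Sci.\
{\bf 11693}, pp.\ 239--268, Springer, Cham.}

}

\end{document}
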